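\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dl}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Nonlocal Sobolev spaces as potential spaces]{Nonlocal Sobolev spaces as potential spaces:\\ sharp conditions and positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H^{\rho,p}(\R^n)$, $1<p<\infty$, be the Sobolev space of a nonlocal gradient with radial kernel $\rho$ and symbol $\lambda_\rho$. Happ, Kreisbeck and Mora-Corral proved that $H^{\rho,p}=g_\rho*L^p$, with $g_\rho\in L^1$ and $\widehat{g_\rho}=(1+|\lambda_\rho|^2)^{-1/2}$, for a class of smooth, compactly supported kernels with a singularity of fractional order. They left open whether $g_\rho\ge0$. First, we prove the underlying Fourier characterization whenever $|x|^{n-2}\rho$ is radially nonincreasing, with constants depending only on $n$ and $p$. Second, we give a necessary and sufficient condition for $g_\rho\in L^1$ in this class, under a doubling condition if $n=1$. Third, we show that $g_\rho$ is a probability measure if $|x|^{n-1}\rho$ is radially nonincreasing, and that it can change sign if $n-1$ is replaced by any smaller exponent.
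\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shieh and Spector \cite{SS} identified the Sobolev spaces of the Riesz fractional gradient with the Bessel potential spaces. Bellido, Mora-Corral and Sch\"onberger \cite{BMS} developed a theory of the more general gradients
\[
D^\rho u(x)=\int_{\R^n}\frac{u(x)-u(y)}{|x-y|}\,\frac{x-y}{|x-y|}\,\rho(x-y)\dl y,\qquad \rho(x)=\overline\rho(|x|),
\]
and of the spaces $H^{\rho,p}(\R^n)=\{u\in L^p: D^\rho u\in L^p\}$. Let $\lambda_\rho$ be the symbol of $D^\rho$, and define the generalized Bessel kernel as the tempered distribution
\[
g_\rho=\F^{-1}\big((1+|\lambda_\rho|^2)^{-1/2}\big).
\]
The main result of Happ, Kreisbeck and Mora-Corral \cite[Theorem~5.3]{HKM} states that
\begin{equation}\label{eq:pot}
g_\rho\in L^1(\R^n)\qquad\text{and}\qquad H^{\rho,p}(\R^n)=g_\rho*L^p(\R^n),\quad 1<p<\infty,
\end{equation}
if $\rho$ has compact support and satisfies the hypotheses (H0)--(H3) recalled in Section~\ref{sec:hyp}. Among these, (H2) prescribes bounds for all derivatives of $\rho$, and (H3) requires a singularity at least as strong as that of a Riesz kernel. The sign of $g_\rho$ is left open in \cite[Remark~5.2]{HKM}. In this paper we determine when \eqref{eq:pot} holds and answer the question about the sign.

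\subsection{Overview of the main results}
Apart from the condition (H0) under which the spaces are defined, our basic hypothesis is that $r^{n-2}\overline\rho(r)$ is nonincreasing. This is the first half of (H1), and we call it (H1$'$). Nowhere do we require smoothness or compact support.

First, (H0) and (H1$'$) imply that $(1-\Delta^\rho)^{-1/2}$, the operator with symbol $\widehat{g_\rho}$, is an isomorphism from $L^p$ onto $H^{\rho,p}$, with bounds depending only on $n$ and $p$ (Theorem~\ref{thm:fourier}). In \cite[Theorem~3.1]{HKM} this is proved for compactly supported kernels with (H0)--(H2) and (H3$'$). Monotonicity cannot be omitted, even for smooth kernels comparable to a Riesz kernel near the origin (Proposition~\ref{prop:nonmono}).

Second, put $M(r)=r^{-1}\int_{B_r}\rho\dl x$, and let $k_\rho$ be the kernel of $(-\Delta^\rho)^{1/2}$, that is, the restriction of $\F^{-1}|\lambda_\rho|$ to $\R^n\setminus\{0\}$. Assume (H0) and (H1$'$), and all of (H1) if $n=1$. Our main result, Theorem~\ref{thm:main}, says that \eqref{eq:pot} holds \emph{if and only if}
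\begin{equation}\label{eq:crit}
\lim_{r\downarrow0}M(r)=\infty\qquad\text{and}\qquad\int_{B_1}\frac{|k_\rho(x)|}{M(|x|)^2}\dl x<\infty .
\end{equation}
In particular, the Dini condition $\int_0^1(rM(r))^{-1}\dl r<\infty$, which is much weaker than (H3), is sufficient. It is sharp on the logarithmic scale, and no condition on the order of magnitude of $\rho$ alone is equivalent to \eqref{eq:pot} (Example~\ref{ex:log}). The additional assumption for $n=1$ cannot be dropped (Example~\ref{ex:1d}).

Third, $g_\rho$ is a probability measure whenever $r^{n-1}\overline\rho(r)$ is nonincreasing, and it has a density exactly when this function is unbounded (Theorem~\ref{thm:pos}). This covers the fractional gradients truncated by a nonincreasing cut-off. In general the answer is negative: for every $\beta<n-1$ there is a kernel satisfying all hypotheses of \cite{HKM} such that $r^\beta\overline\rho(r)$ is nonincreasing and $g_\rho$ changes sign (Proposition~\ref{prop:neg}).

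Finally, under (H0) and (H1) we characterize when $H^{\rho,p}=g*L^p$ for \emph{some} real, even $g\in L^1$. If (H3) also holds, $g$ can always be taken to be a probability density (Theorem~\ref{thm:other}).

\subsection{Discussion of results and methodology}
The arguments of \cite{HKM} rest on pointwise bounds for derivatives of $\lambda_\rho$, which are not available for rough kernels. We use instead that (H1$'$) makes $2\pi|\xi|\,|\lambda_\rho(\xi)|$ the exponent of a symmetric L\'evy process. This refines the P\'olya-type positivity argument of \cite[Lemma~4.3]{BMS}. The Fourier characterization then follows from theorems of Stein and Cowling \cite{St,Co} and of Ba\~nuelos and Bogdan \cite{BB}, combined through the Mellin transform as in \cite{Co,Me}.

For \eqref{eq:crit} we linearize $1/|\lambda_\rho|$ on each dyadic annulus and control the quadratic error in the Wiener algebra. Rescaling a L\'evy measure and separating small from large jumps is a standard device; see \cite{MP} for its use with spaces of generalized smoothness. The form of \eqref{eq:crit} is reminiscent of the estimates of Kim and Mimica \cite{KM} for subordinate Brownian motions, where the Green function is comparable to the jump kernel divided by the square of the exponent. In our setting $k_\rho$ and $g_\rho$ need not have a sign.

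For positivity we write $\rho$ as a superposition of truncated Riesz transform kernels. Liu, Melentijevi\'c and Zhu \cite{LMZ} proved that a truncated Riesz transform is the full one followed by convolution with a probability density. We need a bilinear counterpart, Lemma~\ref{lem:bilinear}, which we derive from a maximum principle.

Two other recent works are closely related. Garc\'ia-S\'aez \cite{GS} builds on \cite{HKM} to identify $H^{\rho,p}$ with an interpolation space and a space of generalized smoothness, under (H0)--(H3) and a further growth bound. Bellido, Garc\'ia-S\'aez and Rueda-Ni\~no \cite{BGR} treat the Fourier characterization for $p=2$, and they study $\Delta^\rho$ as an integro-differential operator, together with its maximum principles. We do not use these results. Note that, by Proposition~\ref{prop:neg}, representing $\Delta^\rho$ by a nonnegative jump kernel requires more than (H0)--(H3).

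We do not describe all kernels with $g_\rho\ge0$, and we give no criterion for \eqref{eq:pot} when $n=1$ and only (H1$'$) holds.

\subsection{Outline}
Section~\ref{sec:prelim} collects hypotheses and tools. Section~\ref{sec:fourier} contains the Fourier characterization, Section~\ref{sec:potential} the criterion \eqref{eq:crit}, and Section~\ref{sec:pos} the results on positivity. Section~\ref{sec:other} concerns other potential kernels. The proofs of two dyadic estimates are deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Throughout, $1<p<\infty$ and $\hat u(\xi)=\F u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}\dl x$. We write $T_Fu=\F^{-1}(F\hat u)$, and $\Mp$ for the algebra of $L^p$-Fourier multipliers. The Wiener algebra is $A=\F L^1(\R^n)$, with norm $\|F\|_A=\|\F^{-1}F\|_{L^1}$. A function is \emph{locally in $A$} if its product with every test function lies in $A$. The constants in $\lesssim$ and $\approx$ may depend on $n$, $\rho$ and fixed auxiliary functions, but never on dyadic indices.

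Let $s_n=|\mathbb S^{n-1}|$, let $\omega_r$ be the uniform probability measure on $\partial B_r$, and define $\Omega$ by $\widehat{\omega_r}(\xi)=\Omega(r|\xi|)$. We fix a smooth nonincreasing $\zeta:[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on $[1/2,\infty)$. We also fix a radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put $\phi=\chi-\chi(2\,\cdot)$ and $\phi_j=\phi(2^{-j}\cdot)$. Thus $\chi+\sum_{j\ge1}\phi_j=1$.

\subsection{Hypotheses on the kernel}\label{sec:hyp}
Set $f_\rho(r)=r^{n-2}\overline\rho(r)$ and $w_\rho(r)=r^{n-1}\overline\rho(r)$. The hypotheses of \cite{BMS,HKM}, together with (H1$'$), are as follows.
\begin{itemize}
\item[(H0)] $\rho\ge0$ is radial and finite off the origin, $\int\min\{1,|x|^{-1}\}\rho\dl x<\infty$, and $\inf_{B_{r_0}}\rho>0$ for some $r_0>0$.
\item[(H1$'$)] $f_\rho$ is nonincreasing on $(0,\infty)$.
\item[(H1)] (H1$'$) holds, and $f_\rho(r)\le\theta f_\rho(r/2)$ on $(0,r_0)$ for some $\theta\in[1/2,1)$.
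\item[(H2)] $f_\rho$ is smooth, and on $(0,r_0)$ we have $f_\rho\le-Crf_\rho'$ and $|f_\rho^{(k)}|\le C_kr^{-k}f_\rho$ for all $k$.
\item[(H3)] $r^\sigma w_\rho(r)$ is almost decreasing on $(0,r_0)$ for some $\sigma\in(0,1)$.
\item[(H3$'$)] $\liminf_{r\downarrow0}w_\rho(r)>0$.
\end{itemize}
A function $F$ is almost decreasing if $F(t)\le CF(r)$ whenever $r\le t$.

We use the following consequences of (H0) from \cite[Lemmas~2.3, 2.4, Proposition~2.6 and Theorem~3.9]{BMS}. The operator $D^\rho$ and the corresponding divergence $\diver^\rho$ map test functions into $L^1\cap L^\infty$, and $D^\rho$ is extended to $L^p$ by duality. The space $C_c^\infty$ is dense in $H^{\rho,p}$. Both operators have the symbol
\begin{equation}\label{eq:lambda}
\lambda_\rho(\xi)=\frac{i\xi}{|\xi|}\int_0^\infty f_\rho(r)J(r|\xi|)\dl r,\qquad J(t)=\int_{\mathbb S^{n-1}}z_1\sin(2\pi tz_1)\dl z .
\end{equation}
If $\rho$ has compact support, then $\lambda_\rho=2\pi i\xi\widehat{Q_\rho}$, where $Q_\rho(x)=\int_{|x|}^\infty\overline\rho(t)t^{-1}\dl t$ is integrable and compactly supported. We abbreviate
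\[
m=|\lambda_\rho|,\qquad h=(1+m^2)^{-1/2}=\widehat{g_\rho}.
\]
The operator $\Delta^\rho=\diver^\rho D^\rho$ has the symbol $\lambda_\rho\cdot\lambda_\rho=-m^2$.

\subsection{The symbol as a quotient of L\'evy exponents}
By a \emph{L\'evy exponent} we mean a function $\int(1-\cos2\pi\xi\cdot y)\dl\mu(y)$, where $\mu\ne0$ is an even measure on $\R^n\setminus\{0\}$ with $\int\min\{1,|y|^2\}\dl\mu<\infty$. A L\'evy exponent $\psi$ is positive almost everywhere, and $e^{-t\psi}$ is the Fourier transform of a probability measure for each $t>0$. An example is $2\pi|\xi|$.

\begin{lemma}\label{lem:levy}
Assume (H0) and (H1$'$). Let $\mu$ be the radial measure with $\mu(\{|y|>r\})=s_nf_\rho(r+)$. Then
\begin{equation}\label{eq:pruitt}
\int\min\{1,|y|^2/r^2\}\dl\mu(y)=2M(r)/r,\qquad r>0,
\end{equation}
and the L\'evy exponent $\psi$ of $\mu$ satisfies
\begin{equation}\label{eq:quot}
\lambda_\rho(\xi)=\frac{i\xi}{|\xi|}m(\xi),\qquad m(\xi)=\frac{\psi(\xi)}{2\pi|\xi|}=\frac{s_n}{2\pi|\xi|}\int_0^\infty\big(1-\Omega(r|\xi|)\big)\dl(-f_\rho)(r).
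\end{equation}
\end{lemma}

\begin{proof}
By (H0), $f_\rho(r)\to0$ as $r\to\infty$, so $\mu$ exists. The left-hand side of \eqref{eq:pruitt} equals $2r^{-2}s_n\int_0^rtf_\rho(t)\dl t=2M(r)/r$. For \eqref{eq:quot}, insert $f_\rho(r+)=\int_{(r,\infty)}\mathrm d(-f_\rho)(t)$ into \eqref{eq:lambda}, and use Fubini's theorem together with
$\int_0^tz_1\sin(2\pi|\xi|rz_1)\dl r=(1-\cos2\pi|\xi|tz_1)/(2\pi|\xi|)$.
\end{proof}

\subsection{Fourier multiplier theory}
We rely on four known facts.
\begin{itemize}
\item[(F1)] There are $C_p$ and $\gamma_p<\pi/2$ such that $\|\psi^{i\tau}\|_{\Mp}\le C_pe^{\gamma_p|\tau|}$ for all L\'evy exponents $\psi$ and all $\tau\in\R$. This holds for the generator of any symmetric contraction semigroup \cite{Co}; see also \cite[Chapter~IV]{St}.
\item[(F2)] If $\psi_1,\psi_2$ are L\'evy exponents, then $\|\psi_1/(\psi_1+\psi_2)\|_{\Mp}\le\max\{p,p'\}-1$ \cite[Theorem~1]{BB}.
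\item[(F3)] Let $K_j=\F^{-1}(\phi\,N(2^j\cdot))$. If $\sup_{j\in\mathbb Z}\int|K_j|(1+|x|)^\delta\dl x<\infty$ for some $\delta>0$, then $N\in\Mp$. Indeed, Bernstein's inequality also bounds $\|\nabla K_j\|_{L^1}$, and these two bounds give H\"ormander's kernel condition, as in the proof of \cite[Theorem~6.2.7]{Gr}.
\item[(F4)] (Wiener--L\'evy \cite[Chapter~6]{Ru}.) If $F\in A$ and $\Psi$ is holomorphic near the closure of the range of $F$, with $\Psi(0)=0$, then $\Psi\circ F\in A$. If $F$ is locally in $A$ and $\Psi$ is holomorphic near its range, then $\Psi\circ F$ is locally in $A$.
\end{itemize}
Under (H0), $D^\rho$ maps Schwartz functions into $L^1$. Hence $\lambda_\rho$ and $m^2$ are locally in $A$, and by (F4) so are $h$ and $1/h$.

\section{Fourier characterization}\label{sec:fourier}

\begin{theorem}[Fourier characterization]\label{thm:fourier}
Assume (H0) and (H1$'$). Then $h$, $mh$ and $\lambda_\rho h$ belong to $\Mp$, the operator $T_h$ maps $L^p(\R^n)$ onto $H^{\rho,p}(\R^n)$, and
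\[
C^{-1}\|f\|_{L^p}\le\|T_hf\|_{L^p}+\|D^\rho T_hf\|_{L^p}\le C\|f\|_{L^p},\qquad C=C(n,p).
\]
If $\rho$ has compact support, then
\begin{equation}\label{eq:fchar}
H^{\rho,p}(\R^n)=\{u\in\mathcal S'(\R^n):\F^{-1}((1+|\lambda_\rho|^2)^{1/2}\hat u)\in L^p(\R^n)\}.
\end{equation}
\end{theorem}

\begin{proof}
All constants in this proof depend only on $n$ and $p$.

\emph{Step 1: the multipliers.} By \eqref{eq:quot}, $m^{i\tau}=\psi^{i\tau}(2\pi|\xi|)^{-i\tau}$. Hence (F1) and Mihlin's theorem give
\begin{equation}\label{eq:bip}
\|m^{i\tau}\|_{\Mp}\le C(1+|\tau|)^{n+1}e^{\gamma_p|\tau|}.
\end{equation}
Let $F(z)=(1+z^2)^{-1/2}-(1+z)^{-1}$. Both $F(z)$ and $zF(z)$ are holomorphic for $\operatorname{Re}z>0$, and they are $O(\min\{|z|,|z|^{-1}\})$ on each sector $|\arg z|\le\gamma<\pi/2$. By Mellin inversion and a rotation of the contour, each has the form $\int_\R b(\tau)z^{i\tau}\dl\tau$ for $z>0$, with $|b(\tau)|\le C_\gamma e^{-\gamma|\tau|}$. Choosing $\gamma>\gamma_p$, we deduce from \eqref{eq:bip} that $F(m)$ and $mF(m)$ lie in $\Mp$.

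By (F2), $(1+m)^{-1}=2\pi|\xi|/(2\pi|\xi|+\psi)$ lies in $\Mp$ as well. Therefore so do
\[
h=F(m)+(1+m)^{-1}\qquad\text{and}\qquad mh=mF(m)+1-(1+m)^{-1}.
\]
The boundedness of the Riesz transforms gives $\lambda_\rho h\in\Mp$.

\emph{Step 2: the isomorphism.} For Schwartz functions $f$, Plancherel's theorem gives $D^\rho T_hf=T_{\lambda_\rho h}f$ in the weak sense. Since $\diver^\rho$ maps test functions into $L^{p'}$, this extends to all $f\in L^p$. So $T_h:L^p\to H^{\rho,p}$ is bounded.

The operator $Su=T_hu-T_{\lambda_\rho h}\cdot D^\rho u$ is bounded from $H^{\rho,p}$ to $L^p$. As $h^2(1-\lambda_\rho\cdot\lambda_\rho)=1$, we have $ST_hf=f$ and $T_hSu=u$ for test functions $f$ and $u$. By density, $S=T_h^{-1}$.

If $\rho$ has compact support, then $h$ and $1/h$ are smooth with derivatives of polynomial growth. They define mutually inverse operators on $\mathcal S'$, and \eqref{eq:fchar} follows.
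\end{proof}

\begin{proposition}[Failure without monotonicity]\label{prop:nonmono}
There is a compactly supported kernel with (H0) and (H3), smooth off the origin and comparable to $|x|^{1/2-n}$ near it, such that $g_\rho\notin L^1$. If $n\ge2$, then \eqref{eq:fchar} fails for this kernel for every $p\ne2$.
\end{proposition}

\begin{proof}
Let $\Lambda>1$, let $P>0$ be a trigonometric polynomial of period $\log\Lambda$, and set
\[
q(t)=\int_0^\infty P(\log r)r^{-3/2}J(rt)\dl r .
\]
Then $q(t)=t^{1/2}\tilde P(\log t)$ for a trigonometric polynomial $\tilde P$ of the same period. The function $J$ is a constant multiple of $t^{1-n/2}J_{n/2}(2\pi t)$, so it takes both signs, and $|J(t)|\lesssim\min\{t,1\}$. As $P$ tends weakly to the periodic Dirac comb, $q(t)$ tends to $\sum_{k\in\mathbb Z}\Lambda^{-k/2}J(\Lambda^kt)$. This sum tends to $J(t)$ as $\Lambda\to\infty$. We can thus fix $\Lambda$ and $P$ such that $q$ changes sign at an isolated zero $t_0$.

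Let $\overline\rho(r)=P(\log r)r^{1/2-n}\zeta(r)$. By \eqref{eq:lambda}, $\lambda_\rho=i\xi|\xi|^{-1}q_\rho(|\xi|)$ with $q_\rho-q$ bounded. Hence
\[
q_\rho(\Lambda^kt)=\Lambda^{k/2}q(t)+O(1).
\]
So $\lambda_\rho$ has arbitrarily large zeros, and $g_\rho\notin L^1$ by the Riemann--Lebesgue lemma.

If \eqref{eq:fchar} holds, the closed graph theorem gives $\lambda_\rho h\in\Mp$, and thus $q_\rho(1+q_\rho^2)^{-1/2}\in\Mp$. Dilating by $\Lambda^k$ and letting $k\to\infty$, we get $\sgn q(|\xi|)\in\Mp$. A smooth cut-off near $|\xi|=t_0$ then shows that $1_{B_{t_0}}\in\Mp$. For $n\ge2$ and $p\neq2$ this contradicts Fefferman's theorem \cite{Fe}.
\end{proof}

\section{Characterization as potential spaces}\label{sec:potential}

\begin{theorem}[Potential space characterization]\label{thm:main}
Assume (H0) and (H1$'$), and also (H1) if $n=1$. Then $k_\rho\in L^1_{\rm loc}(\R^n\setminus\{0\})$, and $g_\rho\in L^1(\R^n)$ if and only if \eqref{eq:crit} holds. In that case, $f\mapsto g_\rho*f$ is an isomorphism from $L^p(\R^n)$ onto $H^{\rho,p}(\R^n)$ for all $p\in(1,\infty)$.
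\end{theorem}

The last assertion follows from Theorem~\ref{thm:fourier}. The hypotheses of Theorem~\ref{thm:main} are in force until the end of its proof.

\subsection{Dyadic estimates}
Put $a_j=M(2^{-j})$. The function $rM(r)$ is nondecreasing, and $M(r)/r=s_n\int_0^1tf_\rho(rt)\dl t$ is nonincreasing. Hence
\begin{equation}\label{eq:doubling}
a_i\le2^{|i-j|}a_j,\qquad i,j\in\mathbb Z.
\end{equation}
Under (H1) we also have $M(r)\le2\theta M(r/2)$ for $r<r_0$. With $\theta=2^{-\alpha}$, this gives
\begin{equation}\label{eq:H1}
a_j\lesssim2^{(1-\alpha)(i-j)}a_i,\qquad0\le j\le i .
\end{equation}
If $n\ge2$ and (H1) is not assumed, we set $\alpha=1$ and do not use \eqref{eq:H1}.

Define rescaled measures by $\mu_j(E)=2^{-j}a_j^{-1}\mu(2^{-j}E)$, and let $\psi_j$ be their exponents. By Lemma~\ref{lem:levy},
\begin{equation}\label{eq:resc}
m(2^j\xi)=\frac{a_j\psi_j(\xi)}{2\pi|\xi|},\qquad\int\min\{1,|y|^2\}\dl\mu_j=2,\qquad\mu_j(\{|y|>2^k\})\le2^{1-k}\frac{a_{j-k}}{a_j}.
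\end{equation}
We use the weights
\[
v(x)=\min\{1+|x|,2^l\}^\delta,\qquad l\in\mathbb N_0\cup\{\infty\},\quad0<\delta\le1/2,
\]
and the norms $\|F\|_v=\int|\F^{-1}F|\,v\dl x$. These weights are subadditive and submultiplicative. By \eqref{eq:resc},
\begin{equation}\label{eq:W}
W_j(v):=1+\int_{|y|>1}v\dl\mu_j\lesssim\sum_{k=0}^l2^{(\delta-1)k}\frac{a_{j-k}}{a_j}.
\end{equation}
The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:local}
Let $\Phi\in C_c^\infty(\R^n\setminus\{0\})$. Then, uniformly in $j\ge0$ and in $v$,
\[
\|\Phi\,m(2^j\cdot)\|_v\lesssim W_j(v)\,a_j,\qquad\|\Phi/m(2^j\cdot)\|_v\lesssim W_j(v)/a_j .
\]
In particular, $m(2^j\cdot)\approx a_j$ on compact subsets of $\R^n\setminus\{0\}$.
\end{lemma}

\begin{lemma}\label{lem:kernel}
For $j\ge1$, the functions $k_j=\F^{-1}(\phi_jm)$ satisfy
\begin{align}
\int_{|x|>2^{-i}}|k_j|\dl x&\lesssim2^{i-j}a_i,&&0\le i\le j,\label{eq:K1}\\
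\int_{|x|\le2^{1-i}}|k_j|\dl x&\lesssim2^{-n(i-j)}a_j\lesssim2^{-\alpha(i-j)}\min\{a_i,a_j\},&&i\ge j.\label{eq:K2}
\end{align}
\end{lemma}

Let $E_0=\{|x|>1\}$ and $E_i=\{2^{-i}<|x|\le2^{1-i}\}$ for $i\ge1$. By Lemma~\ref{lem:kernel}, the series $k=\sum_{j\ge1}k_j$ converges in $L^1(E_i)$, with
\begin{equation}\label{eq:kappa}
\kappa_i:=\int_{E_i}|k|\dl x\le\sum_{j\ge1}\int_{E_i}|k_j|\dl x\lesssim a_i .
\end{equation}
Off the origin, $k_\rho-k=\F^{-1}(\chi m)$ is bounded. Hence $k_\rho$ is locally integrable there, and \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:crit2}
a_j\to\infty\qquad\text{and}\qquad\sum_{i\ge0}\kappa_i/a_i^2<\infty .
\end{equation}

\subsection{Linearization of the reciprocal symbol}
Put $U=(1-\chi)/m$.

\begin{lemma}\label{lem:lin}
Suppose that $a_j\to\infty$ and that there are numbers $d_j\approx1/a_j$, $j\ge0$, with
\begin{equation}\label{eq:linhyp}
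\sum_{j\ge0}|d_{j+1}-d_j|<\infty,\qquad\sum_{j\ge1}\|\phi_jm\,(m^{-1}-d_j)^2\|_A<\infty .
\end{equation}
Then $U\in A$ if and only if $\sum_i\kappa_i/a_i^2<\infty$.
\end{lemma}

\begin{proof}
We have the identity
\[
U=2\sum_{j\ge1}d_j\phi_j-Y+\sum_{j\ge1}\phi_jm\,(m^{-1}-d_j)^2,\qquad Y=\sum_{j\ge1}d_j^2\phi_jm .
\]
The last sum in $U$ lies in $A$ by assumption. So does the first, since
\begin{equation}\label{eq:abel}
\sum_{j\ge1}d_j\phi_j=-d_1\chi+\sum_{j\ge1}(d_j-d_{j+1})\chi(2^{-j}\cdot).
\end{equation}
Hence $U\in A$ if and only if $Y\in A$.

Off the origin, $\F^{-1}Y$ equals the function $Z=\sum_jd_j^2k_j$. If $Y\in A$, then $Z\in L^1$. Conversely, if $Z\in L^1$, then $Y-\hat Z$ is a polynomial. It vanishes at infinity, because $|Y|\lesssim1/a_j$ on $\supp\phi_j$, so $Y=\hat Z\in A$.

It remains to show that $Z-\sum_id_i^2k1_{E_i}$ is integrable. For this it suffices that
\begin{equation}\label{eq:comm}
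\sum_{j\ge1}\sum_{i\ge0}|d_j^2-d_i^2|\int_{E_i}|k_j|\dl x\lesssim\sum_{i,j\ge0}2^{-\alpha|i-j|}|d_j-d_i|,
\end{equation}
since the right-hand side is finite by \eqref{eq:linhyp}. Fix $j$. The terms with $i>j$ satisfy the required bound by \eqref{eq:K2}. The terms with $i\le j$ and $d_j\le2d_i$ satisfy it by \eqref{eq:K1}, as $|d_j^2-d_i^2|\le3d_i|d_j-d_i|$.

If other indices $i$ remain, let $i^*<j$ be the largest. Then $d_{i^*}\approx d_{i^*+1}\ge d_j/2$, so $a_{i^*}d_j\lesssim1$. By \eqref{eq:K1}, the remaining terms together contribute at most
\[
d_j^2\int_{|x|>2^{-i^*}}|k_j|\dl x\lesssim2^{i^*-j}d_j\le2^{i^*-j+1}|d_j-d_{i^*}|.
\]
This proves \eqref{eq:comm}.
\end{proof}

\subsection{Proof of the criterion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: reduction to $U$.} If $h\in A$, then $m\to\infty$ at infinity, and $a_j\to\infty$ by Lemma~\ref{lem:local}. So we may assume throughout that $a_j\to\infty$.

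Both $h$ and $U$ are locally in $A$. The function $h_1=(1-\chi)h$ takes values in a compact subset of $[0,1)$, and for $|\xi|\ge2$ we have
\[
h=U(1+U^2)^{-1/2},\qquad U=h_1(1-h_1^2)^{-1/2}.
\]
By (F4), $h\in A$ if and only if $U\in A$. We consider two cases, labelled by an exponent $s$:
\begin{itemize}
\item $s=-1$: we assume $U\in A$ and put $G=\F^{-1}U$;
\item $s=1$: we assume \eqref{eq:crit2} and put $G=k$.
\end{itemize}
By Lemma~\ref{lem:lin}, it suffices to find $d_j\approx1/a_j$ satisfying \eqref{eq:linhyp} in each case.

\emph{Step 2: averages and oscillations.} Fix a radial probability density $\eta\in C_c^\infty(\{1/2<|\xi|<1\})$ and a real radial $\Phi\in C_c^\infty(\{1/4<|\xi|<4\})$ with $\Phi=1$ on $\supp\phi$. Write $\check\Phi=\F^{-1}\Phi$. For $j\ge3$ let
\[
e_j=\int m(2^j\xi)^s\eta(\xi)\dl\xi\approx a_j^s,\qquad O_j=\F^{-1}\big[\Phi\,(m(2^j\cdot)^s-e_j)\big].
\]
Since $G$ is even and $\chi(2^j\cdot)$ vanishes on $\supp\Phi$,
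\begin{equation}\label{eq:rep}
e_{j+1}-e_j=\int G(y)\big(\hat\eta(2^{j+1}y)-\hat\eta(2^jy)\big)\dl y,\qquad O_j(x)=\int G(y)\Gamma(x,2^jy)\dl y,
\end{equation}
where $\Gamma(x,y)=\frac12\check\Phi(x+y)+\frac12\check\Phi(x-y)-\hat\eta(y)\check\Phi(x)$. For $s=1$, one obtains \eqref{eq:rep} by summing the corresponding identities for the functions $k_{j'}$. This is legitimate by \eqref{eq:kappa}, because $G$ is integrated against functions that are $O(\min\{1,|y|^2\})$ and $\sum_{i\ge0}4^{-i}a_i<\infty$. Taylor's formula and the rapid decay of $\hat\eta$ and $\check\Phi$ give
\begin{align}
|\hat\eta(2y)-\hat\eta(y)|&\lesssim\min\{|y|^2,|y|^{-2}\},\label{eq:G1}\\
\int\frac{|\Gamma(x,y)|}{(1+|x|)^{1/2}}\dl x&\lesssim\min\{|y|^2,|y|^{-1/2}\},\qquad\int_{|x|\le|y|/2}|\Gamma(x,y)|\dl x\lesssim|y|^{-2}.\label{eq:G2}
\end{align}

Next we single out the scales at which the averages change appreciably. Let
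\[
\B=\{3\}\cup\{j\ge3:|\log_2(e_{j+1}/e_j)|>1/8\},\qquad l_j=\operatorname{dist}(j,\B).
\]
Multiplying consecutive ratios and using \eqref{eq:doubling}, we find
\begin{equation}\label{eq:slow}
a_i/a_j+a_j/a_i\lesssim2^{|i-j|/8}\qquad\text{if }|i-j|\le l_j .
\end{equation}
Comparing each $j$ with a nearest point of $\B$ therefore yields
\begin{equation}\label{eq:bad}
\sum_{j\ge3}\frac{2^{-l_j/2}}{a_j}\lesssim\sum_{j\in\B}\frac1{a_j}.
\end{equation}
Note also that $|e_{j+1}-e_j|\gtrsim a_j^s$ for $j\in\B\setminus\{3\}$. Define
\[
o_j=a_j^{-s}\int_{|x|\le2^{l_j}}\frac{|O_j(x)|}{(1+|x|)^{1/2}}\dl x .
\]
We claim that
\begin{equation}\label{eq:claim}
\sum_{j\in\B}\frac1{a_j}<\infty,\qquad\sum_{j\ge3}\frac{|e_{j+1}-e_j|}{a_j^{1+s}}<\infty,\qquad\sum_{j\ge3}\frac{o_j}{a_j}<\infty .
\end{equation}

\emph{Step 3: proof of \eqref{eq:claim} for $s=-1$.} Here $G\in L^1$, and $\sum_j\min\{|2^jy|^2,|2^jy|^{-1/2}\}$ is bounded in $y$. So \eqref{eq:rep}--\eqref{eq:G2} show that the second and third series converge. The second controls the first.

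\emph{Step 4: proof of \eqref{eq:claim} for $s=1$.} For $l\ge0$ put
\[
S_j(l)=\sum_{i\ge0,\ |i-j|\le l}2^{-|i-j|/2}\kappa_i+2^{-l}a_j .
\]
By \eqref{eq:doubling} and \eqref{eq:kappa}, $\sum_{|i-j|>l}4^{-|i-j|}\kappa_i\lesssim2^{-l}a_j$. Split the integrals in \eqref{eq:rep} over the sets $E_i$ and apply \eqref{eq:G1} and \eqref{eq:G2}. For $i<j-l_j$ the second bound in \eqref{eq:G2} is applicable, since then $|2^jy|\ge2^{l_j+1}$ on $E_i$. We obtain
\begin{equation}\label{eq:S}
|e_{j+1}-e_j|\lesssim S_j(l)\ \text{ uniformly in }l\ge0,\qquad a_jo_j\lesssim S_j(l_j).
\end{equation}
For $j\in\B\setminus\{3\}$ the first estimate gives $a_j\lesssim S_j(l)$. With $l=L$ fixed and large, the term $2^{-L}a_j$ can be absorbed, and so $1/a_j\lesssim\sum_{|i-j|\le L}\kappa_i/a_i^2$. By \eqref{eq:crit2}, the first series in \eqref{eq:claim} converges. Now \eqref{eq:slow} and \eqref{eq:bad} imply
\[
\sum_{j\ge3}\frac{S_j(l_j)}{a_j^2}\lesssim\sum_{i,j\ge0}2^{-|i-j|/4}\frac{\kappa_i}{a_i^2}+\sum_{j\ge3}\frac{2^{-l_j}}{a_j}<\infty .
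\]
By \eqref{eq:S}, the other two series converge as well.

\emph{Step 5: conclusion.} Let $d_j=e_j^{-s}\approx1/a_j$ for $j\ge3$, and $d_j=d_3$ for $j<3$. The second series in \eqref{eq:claim} gives $\sum|d_{j+1}-d_j|<\infty$.

For $j\ge3$ take $v=\min\{1+|x|,2^{l_j}\}^{1/2}$. Then $W_j(v)\lesssim1$ by \eqref{eq:W} and \eqref{eq:slow}, so $\int|O_j|v\lesssim a_j^s$ by Lemma~\ref{lem:local}. Moreover,
$1/v\le(1+|x|)^{-1/2}1_{\{|x|\le2^{l_j}\}}+2^{-l_j/2}$. The Cauchy--Schwarz inequality yields
\[
\|O_j\|_{L^1}^2\le\int|O_j|v\dl x\int\frac{|O_j|}{v}\dl x\lesssim a_j^{2s}\big(o_j+2^{-l_j/2}\big).
\]
In both cases $m(m^{-1}-d_j)^2=d_j^{1+s}m^{-s}(m^s-e_j)^2$. The norm of $A$ is invariant under dilations, so Lemma~\ref{lem:local} with $v=1$ gives
\[
\|\phi_jm(m^{-1}-d_j)^2\|_A\lesssim a_j^{-1-2s}\|O_j\|_{L^1}^2\lesssim\frac{o_j+2^{-l_j/2}}{a_j}.
\]
This is summable by \eqref{eq:bad} and \eqref{eq:claim}. The terms with $j=1,2$ are finite by Lemma~\ref{lem:local}. Thus \eqref{eq:linhyp} holds.
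\end{proof}

\subsection{Consequences and examples}

\begin{corollary}\label{cor:dini}
Under the hypotheses of Theorem~\ref{thm:main}, \eqref{eq:pot} holds if $\int_0^1\frac{\mathrm dr}{rM(r)}<\infty$.
\end{corollary}

\begin{proof}
The assumption says that $\sum_{i\ge0}1/a_i<\infty$. So \eqref{eq:crit2} follows from \eqref{eq:kappa}.
\end{proof}

Since (H3) implies $M(r)\gtrsim r^{-\sigma}$ near $0$, the corollary contains \cite[Theorem~5.3]{HKM}, without (H2) and without compact support.

\begin{example}\label{ex:log}
Let $\gamma>0$, $\tau\in[0,1/2]$, $\ell(r)=\log^\gamma(1/r)$ and
\[
\overline\rho(r)=r^{1-n}\ell(r)\big(2+\sin(\tau\log r)\big)\zeta(r).
\]
This kernel satisfies (H0)--(H2) and (H3$'$), and $M\approx\ell$ near $0$. For $\tau=0$, Theorem~\ref{thm:pos} below shows that $g_\rho\in L^1$ for every $\gamma>0$. For small $\tau>0$, we claim that $g_\rho\in L^1$ if and only if $\gamma>1$.

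Corollary~\ref{cor:dini} covers $\gamma>1$. For the converse, note that
\[
-f_\rho'(r)=r^{-2}\ell(r)\big(2+\operatorname{Im}[(1-i\tau)r^{i\tau}]+o(1)\big)\qquad\text{as }r\downarrow0 .
\]
By \eqref{eq:quot} and dominated convergence, as $|\xi|\to\infty$,
\[
\frac{m(\xi)}{\ell(1/|\xi|)}=2b_0+\operatorname{Im}(b_\tau|\xi|^{-i\tau})+o(1),\qquad b_\tau=\frac{s_n(1-i\tau)}{2\pi}\int_0^\infty(1-\Omega(r))r^{i\tau-2}\dl r .
\]
Here $b_\tau\to b_0>0$ as $\tau\to0$. For small fixed $\tau>0$, the quotient thus oscillates between values close to $b_0$ and $3b_0$, with period $2\pi/\tau$ in $\log|\xi|$. It varies little on each dyadic annulus. Hence there is $L$ such that, for large $j$, the averages $e_i$ of $1/m$ vary by at least $cj^{-\gamma}$ over $j\le i\le j+L$. If $g_\rho\in L^1$, Step~3 above gives $\sum|e_{j+1}-e_j|<\infty$, which forces $\gamma>1$.
\end{example}

\begin{example}\label{ex:1d}
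Let $n=1$, $t_k=2^{-2^k}$ and $\rho(x)=1_{\{|x|<1\}}+|x|\sum_{k\ge0}t_k^{-3/2}1_{\{|x|<t_k\}}$. Then (H0) and (H1$'$) hold. For $t_{k+1}\le r<t_k$,
\[
M(r)\ge t_k^{-3/2}r+t_k/r\ge2t_k^{-1/4}\ge2r^{-1/8}.
\]
Estimate \eqref{eq:K1} and the first bound in \eqref{eq:K2} do not use (H1). They give $\kappa_i\lesssim(1+i)a_i$, so \eqref{eq:crit} holds. However, $t_l/t_k$ is an integer for $l\le k$, and so \eqref{eq:quot} gives $m(1/t_k)\lesssim1+t_k^{-1}\sum_{l>k}t_l^{1/2}\lesssim1$. Hence $g_\rho\notin L^1$.
\end{example}

\section{Positivity of the potential kernel}\label{sec:pos}

For $a>0$ let $\rho_a=|x|^{1-n}1_{B_a}$, and denote the associated objects by $m_a$, $\mu_a$ and $Q_a$. Thus $m_a=m_1(a\,\cdot)=2\pi|\xi|\widehat{Q_a}$, with $Q_a(x)=\int_{|x|}^at^{-n}\dl t$ on $B_a$ and $Q_a=0$ elsewhere. Recall that the Fourier transform of $\mathrm{p.v.}\,x/|x|^{n+1}$ is $-ic_n\xi/|\xi|$ with $c_n>0$. Since $x|x|^{-n-1}1_{B_1^c}\in L^2$, the bounded continuous function $m_1$ satisfies $c_n-m_1\in L^2$.

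\begin{lemma}\label{lem:bilinear}
For all $a,b>0$ there is an even function $\nu_{a,b}\ge0$ with integral $c_n^2$ such that
\[
m_a(\xi)m_b(\xi)=\int(1-\cos2\pi\xi\cdot y)\,\nu_{a,b}(y)\dl y .
\]
\end{lemma}

\begin{proof}
Put $\nu_{a,b}=\F^{-1}(c_n^2-m_am_b)\in L^2$. Then $\nu_{a,b}=\nu_{b,a}$, and by scaling $\nu_{R,R}\to0$ in $L^2$ as $R\to\infty$. Off the origin, $\nu_{a,b}=\Delta(Q_a*Q_b)$ as distributions. By \eqref{eq:quot}, every $V\in C_c^\infty$ satisfies
\[
\Delta(Q_a*V)(x)=\int\big(\tfrac12V(x+y)+\tfrac12V(x-y)-V(x)\big)\dl\mu_a(y).
\]
This is nonnegative at global minima of $V$ and nonpositive at global maxima.

We apply this to mollifications of two functions. The first is $Q_b$, which is nonnegative and vanishes outside $B_b$. The second is $Q_R-Q_b$ with $R>b$, which equals its maximum on all of $B_b$. In the limit we obtain, almost everywhere,
\[
\nu_{a,b}\ge0\quad\text{on }\{|x|>b\},\qquad\nu_{a,b}\ge\nu_{a,R}\quad\text{on }B_b .
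\]
By symmetry, $\nu_{a,b}\ge0$ for $|x|>\min\{a,b\}$. For $|x|<\min\{a,b\}$ and $R>\max\{a,b\}$ we get $\nu_{a,b}\ge\nu_{a,R}\ge\nu_{R,R}$. Letting $R\to\infty$ shows that $\nu_{a,b}\ge0$ there too.

Finally, the Fourier transform of $\nu_{a,b}$ is bounded and continuous, with value $c_n^2$ at the origin. Testing with widening Gaussians gives $\int\nu_{a,b}=c_n^2$, and the formula follows.
\end{proof}

\begin{theorem}[Positivity]\label{thm:pos}
Assume (H0), and let $w_\rho(r)=r^{n-1}\overline\rho(r)$ be nonincreasing. Then $|\lambda_\rho|^2$ is a L\'evy exponent, $g_\rho$ is a probability measure, and $H^{\rho,p}(\R^n)=g_\rho*L^p(\R^n)$ for all $p\in(1,\infty)$. Moreover, $g_\rho\in L^1(\R^n)$ if and only if $w_\rho(0+)=\infty$.
\end{theorem}

\begin{proof}
Since $f_\rho(r)=w_\rho(r)/r$, hypothesis (H1) holds with $\theta=1/2$. By (H0), $w_\rho$ vanishes at infinity. Hence $\rho=\int\rho_a\dl(-w_\rho)(a)$ almost everywhere, and $m=\int m_a\dl(-w_\rho)(a)$. Lemma~\ref{lem:bilinear} and Tonelli's theorem give
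\[
m(\xi)^2=\int(1-\cos2\pi\xi\cdot y)\,\nu(y)\dl y,\qquad\nu=\iint\nu_{a,b}\dl(-w_\rho)(a)\dl(-w_\rho)(b).
\]
Integrating over $\xi\in B_1$ shows that $\int\min\{1,|y|^2\}\nu\dl y<\infty$. So $m^2$ is a L\'evy exponent, and $e^{-tm^2}=\widehat{P_t}$ for probability measures $P_t$. It follows that
\begin{equation}\label{eq:subord}
g_\rho=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t}P_t\dl t
\end{equation}
is a probability measure. The description of $H^{\rho,p}$ follows from Theorem~\ref{thm:fourier}.

The total mass of $\nu$ is $c_n^2w_\rho(0+)^2$. If it is finite, then $P_t$ is a compound Poisson law with an atom at $0$, and $g_\rho\notin L^1$. Suppose that it is infinite. For each $\varepsilon>0$, the compound Poisson law with intensity $t\nu1_{B_\varepsilon^c}$ is a convolution factor of $P_t$. So the singular part of $P_t$ has mass at most $\exp(-t\int_{B_\varepsilon^c}\nu)$, which tends to $0$ with $\varepsilon$. Hence $P_t$ and $g_\rho$ are absolutely continuous.
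\end{proof}

\begin{proposition}[The exponent $n-1$ is sharp]\label{prop:neg}
For every $\beta<n-1$ there is a compactly supported kernel with (H0)--(H3) such that $r^\beta\overline\rho(r)$ is nonincreasing and $g_\rho\in L^1$ is negative on a set of positive measure. In particular, $|\lambda_\rho|^2$ is not a L\'evy exponent.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,1)$ with $\gamma\le n-1-\beta$. For $\varepsilon\in(0,1]$ consider the kernel with
\[
f_\rho(r)=\big(r^{\gamma-1}+\varepsilon r^{-3/2}\big)\zeta(\varepsilon r).
\]
It satisfies (H0)--(H3) with $\sigma=1/2$, and $r^\beta\overline\rho(r)$ is nonincreasing. By Corollary~\ref{cor:dini}, $g_\rho\in L^1$. We have $0\le-f_\rho'\le C(r^{\gamma-2}+r^{-5/2})$ uniformly in $\varepsilon$. So \eqref{eq:quot} and dominated convergence give $m(\xi)\to c|\xi|^{-\gamma}$ as $\varepsilon\to0$, for some $c>0$. Thus $h$ converges boundedly to $(1+c^2|\xi|^{-2\gamma})^{-1/2}$, which is strictly \emph{increasing} in $|\xi|$. Consequently, for small $\varepsilon$,
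\[
I(t)=\int h(t\xi)e^{-\pi|\xi|^2}\dl\xi=\int g_\rho(x)e^{-\pi t^2|x|^2}\dl x
\]
satisfies $I(2)>I(1)$. This is impossible if $g_\rho\ge0$. The last assertion follows, since otherwise \eqref{eq:subord} would apply.
\end{proof}

\section{Other potential kernels}\label{sec:other}

If $g_\rho$ may be replaced by another kernel, then only the size of $M$ matters.

\begin{theorem}\label{thm:other}
Assume (H0) and (H1), and let $p\in(1,\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] $H^{\rho,p}(\R^n)=g*L^p(\R^n)$ for some real, even $g\in L^1(\R^n)$.
\item[(ii)] There are $d_j\approx1/M(2^{-j})$, $j\ge1$, with $d_j\to0$ and $\sum_j|d_{j+1}-d_j|<\infty$.
\end{itemize}
If $M$ is unbounded and almost decreasing on $(0,1]$, which is the case under (H3), then (i) holds with a radial probability density $g$ independent of $p$.
\end{theorem}

\begin{proof}
\emph{Step 1: (ii) implies (i).} Put $\hat g=\chi+\sum_{j\ge1}d_j\phi_j$. This function is smooth and positive, and it lies in $A$ by \eqref{eq:abel}. On a fixed annulus, each derivative of $\hat g(2^j\cdot)^{\pm1}$ is $O(a_j^{\mp1})$.

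Take $v=(1+|x|)^{\alpha/2}$. By (H0), $a_i$ is bounded for $i<0$. So \eqref{eq:H1} and \eqref{eq:W} give $\sup_{j\ge0}W_j(v)<\infty$. By Lemma~\ref{lem:local} and (F3), the functions $N_\pm=(1-\chi)(\hat gm)^{\pm1}$ lie in $\Mp$. So does $\chi m=-i\xi|\xi|^{-1}\cdot\chi\lambda_\rho$. By Theorem~\ref{thm:fourier}, the same is true of
\[
h/\hat g=h\chi/\hat g+mh\,N_-\qquad\text{and}\qquad\hat g/h=\hat gh+mh\,(N_++\hat g\chi m).
\]
Hence $g*L^p=T_hL^p=H^{\rho,p}$.

\emph{Step 2: (i) implies (ii).} The operator $f\mapsto T_h^{-1}(g*f)$ is bounded on $L^p$ by the closed graph theorem, and it is onto. Its symbol $N=\hat g/h$ is therefore bounded, and its adjoint is bounded below on $L^{p'}$. We test the adjoint on $e^{2\pi i\xi_0\cdot x}\varphi(\varepsilon x)$ with $0\neq\hat\varphi\in C_c^\infty$. Since $N$ is locally in $A$, letting $\varepsilon\to0$ gives $|N(\xi_0)|\ge c>0$, uniformly in $\xi_0$.

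Thus $\hat g$ has constant sign and $|\hat g|\approx h$. In particular, $a_j\to\infty$. The numbers $d_j=|\int\hat g(2^j\xi)\eta(\xi)\dl\xi|$ are comparable to $1/a_j$, and they have finite total variation by \eqref{eq:G1}.

\emph{Step 3: a probability density.} Let $M$ be unbounded and almost decreasing on $(0,1]$. Under (H3) this follows from $M(r)=s_n\int_0^1w_\rho(rt)\dl t$. Then (ii) holds with $d_j=1/\max_{0\le i\le j}a_i$. Let $\Psi$ be the least concave majorant of $rM(r)$ on $(0,1]$. It is nondecreasing. Since $tM(t)\le CrM(r)(1+t/r)$ for $r,t\in(0,1]$, we have $\Psi(r)\approx rM(r)$.

The kernel $\tilde\rho=s_n^{-1}\Psi'(|x|)|x|^{1-n}1_{B_1}$ satisfies the hypotheses of Theorem~\ref{thm:pos}, with $w_{\tilde\rho}(0+)=\infty$. Also $r^{-1}\int_{B_r}\tilde\rho=\Psi(r)/r\approx M(r)$. Step~1 therefore applies to $\rho$ and $\tilde\rho$ with the same numbers $d_j$. We conclude that $H^{\rho,p}=H^{\tilde\rho,p}=g_{\tilde\rho}*L^p$.
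\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:local} and~\ref{lem:kernel}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The factor $2\pi|\xi|$ in \eqref{eq:resc} can be absorbed into $\Phi$, so it suffices to prove $\|\Phi\psi_j^{\pm1}\|_v\lesssim W:=W_j(v)$. Fix $\tilde\Phi\in C_c^\infty(\R^n\setminus\{0\})$ with $\tilde\Phi=1$ on $\supp\Phi$. For a constant $K\ge1$ chosen below, write
\[
\psi_j=\psi^0+\Lambda(1-\hat\nu).
\]
Here $\psi^0$ comes from the restriction of $\mu_j$ to $\{|y|\le K\}$, $\Lambda=\mu_j(\{|y|>K\})\le2$, and $\nu$ is a radial probability measure on $\{|y|>K\}$. We have $\Lambda\int v\dl\nu\le W$. By \eqref{eq:resc}, each derivative of $\psi^0$ is bounded on $\supp\tilde\Phi$, uniformly in $j$. We also have $\|F\|_v\lesssim\|F\|_{C^{n+1}}$ for $F$ supported in $\supp\tilde\Phi$. These facts give $\|\Phi\psi_j\|_v\lesssim W$.

For the reciprocal, we show that there are $K$, $\vartheta\in\{1/2,1\}$ and $c>0$, independent of $j$ and $v$, such that
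\begin{equation}\label{eq:A1}
\psi^0+(1-\vartheta)\Lambda\ge c\ \text{ on }\supp\tilde\Phi,\qquad\|\Phi\hat\nu^k\|_v\lesssim k\vartheta^k\int v\dl\nu\quad(k\ge1).
\end{equation}

\emph{Step 1: the case $n=1$.} Take $K=1$ and $\vartheta=1$. The second bound follows from the subadditivity of $v$. By (H1), for $r<r_0$,
\[
\int_{|y|\le r}|y|^2\dl\mu=2s_n\int_0^rt\big(f_\rho(t)-f_\rho(r+)\big)\dl t\ge2(1-\theta)\int_{B_{r/2}}\rho\dl x .
\]
With $r=\varepsilon2^{-j}$ and $\varepsilon<\min\{1,r_0\}$, the monotonicity of $M(r)/r$ gives $\int_{|y|\le\varepsilon}|y|^2\dl\mu_j\gtrsim\varepsilon^2$. For small fixed $\varepsilon$, we have $1-\cos2\pi\xi y\gtrsim y^2$ when $|y|\le\varepsilon$ and $\xi\in\supp\tilde\Phi$. The first bound follows.

\emph{Step 2: the case $n\ge2$.} Take $\vartheta=1/2$. Now $1-\Omega(t)\approx\min\{1,t^2\}$, so $\psi_j\gtrsim1$ on $\supp\tilde\Phi$ by \eqref{eq:resc}. As $\psi^0+\Lambda/2\ge\psi_j/4$, the first bound holds for every $K$.

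Let $r_1\ge r_2\ge r_3>K$ and $u=\F^{-1}\tilde\Phi*\omega_{r_1}*\omega_{r_2}*\omega_{r_3}$. The shell $E=\{x:||x|-r_1|\le3r_2\}$ has volume $O(r_1^{n-1}r_2)$, and
\[
\int_{E^c}|u|\dl x\le\int_{|x|>r_2}|\F^{-1}\tilde\Phi|\dl x\lesssim K^{-1}.
\]
Since $|\Omega(t)|\lesssim t^{-(n-1)/2}$, Plancherel's theorem gives
\[
\int_E|u|\dl x\le|E|^{1/2}\|u\|_{L^2}\lesssim(r_1^{n-1}r_2)^{1/2}(r_1r_2r_3)^{-(n-1)/2}\le K^{-1/2}.
\]
The measure $\nu$ is an average of the measures $\omega_r$ with $r>K$. We can thus fix $K$, depending only on $\tilde\Phi$, such that $\|\tilde\Phi\hat\nu^3\|_A\le1/8$.

Write $\Phi\hat\nu^k=(\Phi\hat\nu^r)(\tilde\Phi\hat\nu^3)^q$ with $k=3q+r$ and $0\le r\le2$. Each factor has $\|\cdot\|_v$-norm $O(\int v\dl\nu)$. The subadditivity of $v$ implies
\[
\|F_0\cdots F_q\|_v\le\sum_i\|F_i\|_v\prod_{i'\ne i}\|F_{i'}\|_A,
\]
and this gives the second bound in \eqref{eq:A1}.

\emph{Step 3: conclusion.} We have
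\[
\frac{\Phi}{\psi_j}=\int_0^\infty\tilde\Phi e^{-t(\psi^0+\Lambda)}\sum_{k\ge0}\frac{(t\Lambda)^k}{k!}\Phi\hat\nu^k\dl t .
\]
By \eqref{eq:A1}, $\|\tilde\Phi e^{-t(\psi^0+\Lambda)}\|_v\lesssim(1+t)^{n+1}e^{-t(c+\vartheta\Lambda)}$, and the series has $\|\cdot\|_v$-norm at most $CW(1+t)e^{t\vartheta\Lambda}$. As $v$ is submultiplicative,
\[
\|\Phi/\psi_j\|_v\lesssim W\int_0^\infty(1+t)^{n+2}e^{-ct}\dl t\lesssim W .
\]
The last assertion of the lemma follows by taking $v=1$, for which $W\le3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $\Theta$ be the Schwartz function with $\hat\Theta=\phi/(2\pi|\xi|)$. By \eqref{eq:resc},
\[
2^{-jn}k_j(2^{-j}x)=a_j\int\big(\Theta(x)-\tfrac12\Theta(x+y)-\tfrac12\Theta(x-y)\big)\dl\mu_j(y).
\]
The integrand is $O(\min\{1,|y|^2\})$, so $|k_j|\lesssim2^{jn}a_j$. This is the first bound in \eqref{eq:K2}. The second follows from \eqref{eq:doubling} if $n\ge2$, and from \eqref{eq:H1} if $n=1$.

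For \eqref{eq:K1}, put $l=j-i$ and integrate the absolute value of the displayed expression over $|x|>2^l$. By Taylor's formula and the decay of $\Theta$, the region $|y|\le2^{l-1}$ contributes $O(4^{-l}a_j)$. The remaining region contributes $O(a_j\mu_j(\{|y|>2^{l-1}\}))$. Both are $O(2^{-l}a_i)$, by \eqref{eq:doubling} and \eqref{eq:resc}.
\end{proof}

\end{document}
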